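\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Local Holomorphic Morse Inequalities with Optimal Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman's local holomorphic Morse inequalities bound the Bergman kernel function of the harmonic $(0,q)$-forms with values in $L^k$ by a curvature density, up to an error $o(k^n)$. We show that the error is $O(k^{n-1/2})$, locally uniformly, for every smooth hermitian line bundle on every hermitian manifold and in every degree. This follows from an explicit bound in terms of the eigenvalues of the curvature. At a point with $n_-$ negative and $n_0>0$ zero eigenvalues, the same bound gives $O(k^{n-n_0/2})$ in the degrees $n_-$ and $n_-+n_0$, and $O(k^{n-n_0/3})$ in the degrees between them. All these exponents are optimal.
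\end{abstract}

\maketitle

\section{Introduction}

Consider a hermitian manifold $(X,\omega)$ of dimension $n$, which need be neither compact nor complete, and a holomorphic line bundle $L$ on $X$ with a smooth fiber metric $\phi$. Thus a local holomorphic frame has squared length $e^{-\phi}$. Write $X(q)$ for the set where the curvature $\partial\db\phi$ is non-degenerate of index $q$. Berman \cite{Be} proved that the Bergman kernel function $B^{q,k}$ of the harmonic $(0,q)$-forms with values in $L^k$ satisfies the \emph{local holomorphic Morse inequality}
\begin{equation}\label{berman}
\limsup_k k^{-n}B^{q,k}(x)\le b_q(x):=\frac1{\pi^n}1_{X(q)}(x)\Big|{\det}_\omega\big(\tfrac i2\partial\db\phi\big)_x\Big| .
\end{equation}
On a compact manifold it integrates to the weak Morse inequalities of Demailly \cite{De}. The proof of \eqref{berman} is a compactness argument and gives no rate. The purpose of this paper is to find the optimal rate.

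Where the curvature is non-degenerate the answer is known. For compact $X=X(q)$ there is a full asymptotic expansion, due to Berman--Sj\"ostrand \cite{BS} and Ma--Marinescu \cite{MM}. The closest earlier result is that of Hsiao and Marinescu \cite[Corollary 1.4]{HM}: on any hermitian manifold the error in \eqref{berman} is $O(k^{-1})$ on compact subsets of $X(q)$, and $o(1)$ on compact subsets of $X$. The difficulty lies at and near the points where the curvature degenerates.

The rates known to us at such points require further hypotheses. For sections of semipositive bundles there are expansions at points of finite type, by Marinescu--Savale \cite{MS} on curves and by Chiang \cite{Ch} for a class of such points in higher dimension. For forms with values in a semipositive bundle there is the estimate of Berndtsson \cite{Bt}, and Wang \cite{Wa} treats curvature forms whose kernel is a foliation. Qin \cite{Q} bounds the dimensions of the cohomology groups when the rank of the curvature is less than $n$ everywhere. Here nothing is assumed about the sign, the rank or the type of the curvature.

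\subsection{Statement of the main result}

We allow a twist by a hermitian holomorphic vector bundle $E$ of rank $r$. A square integrable form with values in $L^k\otimes E$ is called \emph{harmonic} if it is annihilated by $\db$ and by the formal adjoint $\db^*$. For an orthonormal basis $\{\Psi_i\}$ of the harmonic $(0,q)$-forms, and with $\alpha$ running over these forms, put
\[
B^{q,k}(x)=\sum_i|\Psi_i(x)|^2,\qquad S^{q,k}(x)=\sup_\alpha\frac{|\alpha(x)|^2}{\|\alpha\|^2}.
\]
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\frac i2\partial\db\phi$ with respect to $\omega$, and let
\[
\mu_j=\max(-\lambda_j,0)\quad(j\le q),\qquad \mu_j=\max(\lambda_j,0)\quad(j>q).
\]
Then $b_q=\pi^{-n}\mu_1\cdots\mu_n$. The remainder is governed by the two eigenvalues on either side of the position $q$. Set
\[
\gamma=\begin{cases}\max(|\lambda_q|,|\lambda_{q+1}|),&0<q<n,\\ 1,&q=0\text{ or }q=n,\end{cases}
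\qquad\quad \tau=\frac1{\sqrt{k\gamma+k^{2/3}}}.
\]

\begin{thm}\label{main}
Let $(X,\omega)$ be a hermitian manifold and $K\subset X$ a compact set. There is a constant $C$ such that, for all $k\ge1$, $0\le q\le n$ and $x\in K$,
\begin{equation}\label{mainineq}
B^{q,k}(x)\le r\,\frac{k^n}{\pi^n}\prod_{j=1}^n\sqrt{\mu_j(x)^2+C\tau(x)^2}.
\end{equation}
If $r=1$, then moreover $0\le B^{q,k}(x)-S^{q,k}(x)\le Ck^n\tau(x)^2$.
\end{thm}

\begin{cor}\label{cor}
{\rm(a)} Uniformly on compact sets,
\[
B^{q,k}\le rk^nb_q+Ck^{n-1/2},
\]
and $B^{q,k}-S^{q,k}\le Ck^{n-2/3}$ if $r=1$.

{\rm(b)} Suppose that the curvature has $n_-$ negative and $n_0$ zero eigenvalues at $x$, and that $n_-\le q\le n_-+n_0$. Then $B^{q,k}(x)\le rk^nb_q(x)+C_xk^{n-\sigma}$, where
\[
\sigma=\begin{cases}
1&\text{if }n_0=0,\\
n_0/2&\text{if }n_0>0\text{ and }q\in\{n_-,\,n_-+n_0\},\\
n_0/3&\text{if }n_-<q<n_-+n_0.
\end{cases}
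\]
\end{cor}

The case $n_0=0$ of (b) recovers the bound of \cite{HM}. In the degrees left out of (b) the Laplacian is bounded below by a multiple of $k$ near $x$, and it is well known that $B^{q,k}(x)$ then decreases rapidly. The estimate for $B^{q,k}-S^{q,k}$ sharpens the last assertion of \cite[Theorem 1.1]{Be}, that $k^{-n}B^{q,k}$ and $k^{-n}S^{q,k}$ have the same limit when either converges.

\begin{thm}\label{sharp}
Every exponent in Corollary \ref{cor} is optimal, already for trivial $E$. More precisely:
\begin{enumerate}
\item For all $n,n_-,n_0,q$ as in {\rm(b)} there is a polynomial weight on Euclidean $\C^n$, with this signature at $0$, such that $S^{q,k}(0)\ge k^nb_q(0)+ck^{n-\sigma}$ for large $k$.
\item In the second case of {\rm(b)} there are also such examples on $(\mathbb P^1)^n$. In particular, the exponent $n-1/2$ is optimal for all $n$ and $q$, even on compact manifolds.
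\item For $0<q<n$ there is a polynomial weight on $\C^n$ with $B^{q,k}(0)-S^{q,k}(0)\ge ck^{n-2/3}$.
\end{enumerate}
\end{thm}

For compact $X$, integrating (a) gives Demailly's weak inequalities with error $O(k^{n-1/2})$. We do not claim that this integrated error is optimal.

\begin{rem}
If $\omega$ is complete, the harmonic forms are exactly the $L^2$ solutions of $\Delta_{\db}\alpha=0$. In general they include the kernel of the Gaffney extension of $\Delta_{\db}$, which is the space used in \cite{HM}. On an incomplete manifold the equation $\Delta_{\db}\alpha=0$ can have further $L^2$ solutions. For that larger space we obtain the uniform remainder $O(k^{n-1/3})$ in Proposition \ref{larger}, and we do not know whether it is optimal there.
\end{rem}

\begin{notation}
The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the compact set under consideration and on the metrics near it, but not on $k$, on the point $x$ or on the form being estimated. We write $\mu=\min_j\mu_j$, and $u_\ev$, $u_\odd$ for the even and odd parts of a function $u$ under $z\mapsto-z$. Forms on $\C^n$ are regarded as vector valued functions.
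\end{notation}

\subsection{A sketch of the proof}

In \cite{Be} a harmonic form is compared with the constant curvature model at the length scale $k^{-1/2}$. We make the comparison at a variable scale $\rho$, using the heat kernel of the model. The relative error is $k\rho^3$, so one can go up to $\rho=k^{-1/3}$. This by itself gives the uniform remainder $k^{n-1/3}$. To do better one must pass the scale at which the cubic terms of $k\phi$ stop being small.

By duality we may suppose that $\lambda_q=-\gamma$. We integrate the form over the first $q$ coordinates. Since the form is $\db$-closed, the result $F$ is holomorphic in the other coordinates, up to an exponentially small error. The comparison at the scale $(k\gamma)^{-1/2}$ shows that $F(0)$ essentially determines the value of the form at the center. Now $F(0)$ can be estimated by applying the submean inequality to $\log|F|$ and then Jensen's inequality. Only circular averages of the weight enter, so its cubic terms drop out, however large they are. A second use of parity removes the first order error from the comparison.

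Several ingredients are borrowed. Mehler's formula was used for the Morse inequalities by Bismut \cite{Bi}, and cancellation by parity is familiar from Bergman kernel expansions \cite{DLM}. Comparison with a constant field on a local length scale is used by Erd\H os and Solovej \cite{ES} for Pauli operators. Producing holomorphic functions by integrating $\db$-closed forms goes back to Andreotti and Norguet \cite{AN}. The use of Jensen's inequality is classical, and for $q=0$ it would suffice on its own; the substance of Theorem \ref{main} is the range $0<q<n$. The cubic examples in Section \ref{s:sharp} rest on Witten's deformation of the de Rham complex \cite{Wi}.

\section{The functions $B(x)$ and $S(x)$: first reductions}

Let $e$ run through an orthonormal basis of the fiber at $x$, and let $S_e(x)$ be the supremum of $|\langle\alpha(x),e\rangle|^2$ over harmonic $(0,q)$-forms of unit norm. By the Cauchy--Schwarz inequality, $S_e(x)=\sum_i|\langle\Psi_i(x),e\rangle|^2$. Hence, as in \cite[Lemma 2.1]{Be},
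\begin{equation}\label{BS}
\max_eS_e(x)\le S^{q,k}(x)\le B^{q,k}(x)=\sum_eS_e(x).
\end{equation}

Interior elliptic estimates, after dilation by $\sqrt k$, show that any solution of $\Delta_{\db}\alpha=0$ satisfies
\begin{equation}\label{elliptic}
|\alpha(y)|+k^{-1/2}|\nabla\alpha(y)|\le Ck^{n/2}\|\alpha\|_{L^2(B(y,\,ck^{-1/2}))}
\end{equation}
uniformly on compact sets; compare \cite[Lemma 3.1 and Corollary 3.3]{Be}. Here $\nabla$ is the Chern connection and $c$ is any fixed small number. In particular Theorem \ref{main} holds for bounded $k$, and we assume from now on that $k$ is large.

The conjugate linear Hodge star is a pointwise isometry from the harmonic $(0,q)$-forms with values in $L^k\otimes E$ onto the harmonic $(0,n-q)$-forms with values in $L^{-k}\otimes E^*\otimes K_X$. This operation permutes the $\mu_j$ and preserves $\gamma$. Since $\gamma=\max(-\lambda_q,\lambda_{q+1})$ for $0<q<n$, we may assume, when estimating at a single point $x$, that
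\begin{equation}\label{orient}
q=0,\qquad\text{or}\qquad 0<q<n\ \text{ and }\ \lambda_q(x)=-\gamma(x).
\end{equation}

The right hand side of \eqref{mainineq} has the order of magnitude of
\[
N(x)^2:=k^n\prod_j(\mu_j(x)+\tau(x)).
\]
Note that $N\ge c$, because $\tau\ge ck^{-1/2}$.

\begin{lem}\label{slow}
On a compact set,
\[
N(y)\le CN(x)\Big(1+\frac{d(x,y)}{\mu(x)+\tau(x)}\Big)^{n/2}.
\]
\end{lem}

\begin{proof}
The ordered eigenvalues are locally Lipschitz, and $|d\tau/d\gamma|=k\tau^3/2\le1/2$. So each $\mu_j+\tau$ is Lipschitz, with a constant independent of $k$.
\end{proof}

Each point $x$ of a compact set is the center of a holomorphic chart $\{|z|<r_0\}$, with holomorphic frames of $L$ and $E$, in which $\omega$ and the metric of $E$ are standard at $0$ and
\[
\phi=\phi_0+\phi_3+O(|z|^4),\qquad \phi_0=\sum_j\lambda_j(x)|z_j|^2.
\]
Here $\phi_3$ is a homogeneous cubic. The radius $r_0$, which may be taken as small as we like, and the bounds on the derivatives of the metrics are independent of $x$. Write $\alpha=\sum\alpha_Id\bar z^I$ with $\alpha_I\in\C^r$. Normalizing the $d\bar z^I$ to be orthonormal at $0$, we have
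\[
|\alpha|^2\frac{\omega^n}{n!}=e^{-k\phi}\big\langle H(\alpha_I),(\alpha_I)\big\rangle\,dz,
\]
where $dz$ is Lebesgue measure and $H(z)$ is a smooth positive matrix. It is independent of $k$, preserves degrees, and satisfies $H(0)=1$. The symbol $|\alpha|$ always means the invariant pointwise norm. Fix a cut-off function $0\le\chi\le1$, supported in $|z|\le r_0/2$ and equal to one for $|z|\le r_0/4$, and put
\begin{equation}\label{defu}
u=\chi\,e^{-k\phi/2}H^{1/2}(\alpha_I).
\end{equation}
Then $u(0)=\alpha(x)$, $|u|\le C|\alpha|$ and $\|u\|_{L^2(\C^n)}\le\|\alpha\|$.

\section{The weak Morse inequalities with remainder}

We work in the chart at $x$. Let $\mathsf e_j$ be exterior multiplication by $d\bar z_j$, and define on $\C^n$
\[
Z_j=\frac{\partial}{\partial\bar z_j}+\frac{k\lambda_j}2z_j,\qquad
Z_j^*=-\frac{\partial}{\partial z_j}+\frac{k\lambda_j}2\bar z_j,\qquad
D_j=\mathsf e_jZ_j+\mathsf e_j^*Z_j^*.
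\]
Then $D=\sum D_j$ is the operator $\db+\db^*$ of the weight $k\phi_0$, transported to the unweighted space $L^2(\C^n)$. The $D_j$ anticommute, so $\Box:=D^2=\sum\Box_j$ with $\Box_j=D_j^2$. Let $\Pi_j$ be the orthogonal projection onto $\ker\Box_j$. For $J\subset\{1,\dots,n\}$ put $\Pi_J=\prod_{j\in J}\Pi_j$, with $\Pi_\emptyset=1$.

Let $c_1=(1+\sup|\lambda_j|)^{-1/2}$, the supremum being over $j$ and over the compact set. We call a pair $(\rho,J)$ \emph{admissible} if
\[
c_1k^{-1/2}\le\rho\le k^{-1/3}\qquad\text{and}\qquad k|\lambda_j|\rho^2\ge1\ \text{ for }j\in J.
\]
For such a pair we write
\[
T=e^{-\rho^2\Box}\Pi_J,\qquad \eps=k\rho^3,\qquad \jz=1+|z|/\rho.
\]
Note that $c\rho\le\eps\le1$. With a small absolute constant $c$, put
\[
G_s(z)=\prod_j(k|\lambda_j|+s^{-1})\exp\big(-c(k|\lambda_j|+s^{-1})|z_j|^2\big).
\]
The next two lemmas concern the model and are proved in Section \ref{s:model}.

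\begin{lem}\label{facts}
Let $(\rho,J)$ be admissible and $u\in L^2(\C^n)$.
\begin{enumerate}
\item $|Tu(0)|^2\le C\prod_j(k|\lambda_j|+\rho^{-2})\,\|u\|^2$.
\item Let $J=\{1,\dots,q\}$, with $\lambda_j<0$ for $j\in J$, and let $u$ have degree $q$. Then $Tu(0)=\big(\int\Gamma u_J\,dz\big)d\bar z^J$, where $\Gamma=a\kappa e^{k\phi_0/2}\le CG_{\rho^2}$ and
\[
a=\prod_{j\le q}\frac{k\mu_j}\pi,\qquad \kappa=\prod_{j>q}\frac{p_j}\pi e^{-p_j|z_j|^2},\qquad k\mu_j<p_j\le k\mu_j+\rho^{-2}.
\]
\item Let $J=\{1,\dots,n\}$ and let $u$ have degree $q$. Then $T$ commutes with $z\mapsto-z$, only the component of $Tu$ along $d\bar z_1\wedge\dots\wedge d\bar z_q$ can be non-zero, and $|Tu(z)|^2\le k^nb_q(x)\|u\|^2$ for all $z$.
\end{enumerate}
\end{lem}

\begin{lem}\label{repro}
Let $(\rho,J)$ be admissible and $M\ge0$. Suppose that $(\db+\db^*)\alpha=0$ and $|\alpha(z)|\le m\jz^M$ on the chart, and define $u$ by \eqref{defu}. Then
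\begin{equation}\label{reproa}
|u(z)-Tu(z)|\le C_M\,\eps m\jz^{M+2}.
\end{equation}
If moreover $|u_\odd(z)|\le m'\jz^{M+2}$, which always holds with $m'=Cm$, then
\begin{equation}\label{reprob}
|u(0)-Tu(0)|\le C_M(\eps m'+\eps^2m).
\end{equation}
\end{lem}

\subsection{Integration over the negative directions}

In this subsection $\delta>0$ is a small constant, fixed in the course of the two proofs. Constants written $C_0$ do not depend on it. We assume \eqref{orient} and $k\gamma^3\ge\delta^{-4}$ at $x$, and use the admissible pair
\begin{equation}\label{scale}
\rho=(k\gamma)^{-1/2},\qquad J=\{1,\dots,q\}.
\end{equation}
For this pair
\[
\eps=\rho/\gamma=(k\gamma^3)^{-1/2}\le\delta^2,\qquad \tau\le\rho\le\sqrt2\,\tau,\qquad \mu\le C_0\gamma.
\]
Write $z=(z',z'')\in\C^q\times\C^{n-q}$, and let $\Omega\subset\C^{n-q}$ be the polydisc of radius $\delta\gamma$. Let $0\le\chi_1(z')\le1$ be a smooth function supported in $|z'|<\delta\gamma$, equal to one for $|z'|\le\delta\gamma/2$, with $|d\chi_1|\le C_0/(\delta\gamma)$. For small $\delta$ we have $\chi=1$ on $U=\{|z'|<\delta\gamma\}\times\Omega$. Define
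\[
F(z'')=\int\chi_1(z')\,\alpha_J(z',z'')\,dz',\qquad \ell(\alpha)=a\int_\Omega F\kappa\,dz''\in\C^r.
\]
When $q=0$ there is no variable $z'$, and $\chi_1=a=1$.

\begin{lem}\label{jensen}
If $\delta$ is small enough, every smooth $\db$-closed $(0,q)$-form with $\|\alpha\|\le1$ satisfies
\[
|\ell(\alpha)|^2\le\frac{k^n}{\pi^n}\prod_{j=1}^n\sqrt{\mu_j^2+C\rho^2}.
\]
\end{lem}

\begin{proof}
Fix a unit vector $e\in\C^r$ and replace each $\alpha_I$ by $\langle\alpha_I,e\rangle$. With $v=\log\langle H^{-1}d\bar z^J\otimes e,\,d\bar z^J\otimes e\rangle$ we have $v(0)=0$ and
\[
\int|\alpha_J|^2e^{-k\phi-v}dz\le1,\qquad \int|\alpha_I|^2e^{-k\phi-v}dz\le C_0\quad\text{for all }I.
\]
Put
\[
\psi'=k\sum_{j\le q}\mu_j|z_j|^2,\qquad \psi=k\sum_{j>q}\mu_j|z_j|^2,\qquad R=k(\phi-\phi_0)+v.
\]
Then $k\phi+v\le-\psi'+\psi+R$, $\psi'\ge|z'|^2/\rho^2$ and $\int e^{-\psi'}dz'=1/a$. Let $\E$ denote the mean over the ball $|z'|<\delta\gamma$ with respect to the normalized measure $e^{-\psi'}dz'$, and set $\Theta(z'')=\log\E\,e^{R(\cdot,z'')}$. On $U$, both $|R|$ and $|\Theta|$ are at most $C_0\delta^3\eps^{-2}+C_0$.

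\emph{Step 1: $F$ is nearly holomorphic.} The Cauchy--Schwarz inequality in $z'$ gives
\begin{equation}\label{Fnorm}
a\int_\Omega|F|^2e^{-\psi-\Theta}\le1.
\end{equation}
For $l>q$, the equation $\db\alpha=0$ and an integration by parts give
\[
\frac{\partial F}{\partial\bar z_l}=\sum_{j\le q}\pm\int\frac{\partial\chi_1}{\partial\bar z_j}\,\alpha_{(J\cup\{l\})\setminus\{j\}}\,dz'.
\]
On the support of $d\chi_1$ we have $\psi'\ge\delta^2/(4\eps^2)$. The integral of $e^{-\psi'}$ over this set is therefore at most $2^qa^{-1}e^{-\delta^2/(8\eps^2)}$. By Cauchy--Schwarz again,
\[
a\int_\Omega|\db F|^2e^{-\psi}\le C_0(\delta\gamma)^{-2}\exp\big(-\tfrac18\delta^2\eps^{-2}+C_0\delta^3\eps^{-2}\big).
\]
We use H\"ormander's estimate \cite[Theorem 2.2.3]{Ho}: on a pseudoconvex domain of diameter $d$ with a plurisubharmonic weight $\psi$, a $\db$-closed $(0,1)$-form $f$ equals $\db g$ for some $g$ with $\int|g|^2e^{-\psi}\le C_0d^2\int|f|^2e^{-\psi}$. For small $\delta$ it yields $F=F_1+g$, with $F_1$ holomorphic on $\Omega$ and
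\begin{equation}\label{gsmall}
a\int_\Omega|g|^2\big(e^{-\psi}+e^{-\psi-\Theta}\big)\le C_0e^{-\delta^2/(16\eps^2)}.
\end{equation}

\emph{Step 2: the even part of $\Theta$.} We claim that
\begin{equation}\label{even}
\Theta_\ev(z'')\le C(\eps^2+t^2),\qquad t:=k\rho|z''|^2.
\end{equation}
Let $Y(z)=R_\odd(z',z'')-R_\odd(0,z'')$. The symmetry of $\E$ under $z'\mapsto-z'$ and the concavity of the logarithm give
\[
\Theta_\ev=\tfrac12\log\E\,e^{R_\ev+Y}+\tfrac12\log\E\,e^{R_\ev-Y}\le\log\E\big(e^{R_\ev}\cosh Y\big).
\]
By Taylor's formula, $|Y|\le C_0|z'|(1+k|z|^2)$ and $|R_\ev|\le C_0(k|z|^4+k^{-1})$. In terms of $\zeta=|z'|/\rho$ this gives
\[
|Y|\le C_0(\eps\zeta+\eps\zeta^3+t\zeta),\qquad |R_\ev|\le C_0(\eps^2+\eps^2\zeta^4+t^2).
\]
Since $\eps\zeta\le\delta$ on $U$, we get for small $\delta$
\[
|R_\ev|+|Y|\le\tfrac14\zeta^2+C(1+t^2),\qquad |R_\ev|+Y^2\le C(\eps^2+t^2)(1+\zeta)^6.
\]
The ball $\zeta<\delta/\eps$ carries at least half of the mass of $e^{-\psi'}dz'$, and $\zeta^2\le\psi'$. Hence $\E\,e^{\zeta^2/2}\le2^{q+1}$. From $e^{R_\ev}\cosh Y\le1+(|R_\ev|+Y^2)e^{|R_\ev|+|Y|}$ we obtain
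\[
\E\big(e^{R_\ev}\cosh Y\big)\le1+C(\eps^2+t^2)e^{Ct^2}\le e^{2C(\eps^2+t^2)},
\]
which proves \eqref{even}.

\emph{Step 3: Jensen's inequality.} On each circle $\{e^{i\vartheta}z''\}$ in $\Omega$, the functions $\psi$ and $t$ are constant. The mean of $\log|F_1|$ on the circle is at least $\log|F_1(0)|$, and the mean of $\Theta$ equals that of $\Theta_\ev$. Jensen's inequality on these circles and \eqref{even} give
\[
\int_\Omega|F_1|^2e^{-\psi-\Theta}\ge e^{-C\eps^2}|F_1(0)|^2\prod_{j>q}\int_{|w|<\delta\gamma}e^{-k\mu_j|w|^2-\Lambda|w|^4}dw,
\]
where $\Lambda=Ck^2\rho^2$ with $C\ge1$. Note that $\Lambda(\delta\gamma)^4\ge\delta^4\eps^{-2}\ge1$. So for $A\ge0$ and $A_1=(A^2+4\Lambda)^{1/2}$,
\begin{align*}
\int_{|w|<\delta\gamma}e^{-A|w|^2-\Lambda|w|^4}dw&\ge\pi\int_0^\infty e^{-A_1s}(1-\Lambda s^2)\,ds\\
&=\frac{\pi(A^2+2\Lambda)}{(A^2+4\Lambda)^{3/2}}\ge\frac\pi{\sqrt{A^2+16\Lambda}}.
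\end{align*}
Together with \eqref{Fnorm} and \eqref{gsmall}, this shows that
\[
a|F_1(0)|\le(1+C\eps^2)N_1,\qquad N_1^2:=a\prod_{j>q}\frac k\pi\sqrt{\mu_j^2+C\rho^2}.
\]
By the mean value property, $|\int_\Omega F_1\kappa|\le|F_1(0)|$. Moreover $\int\kappa^2e^\psi\le\prod_{j>q}(p_j/\pi)$ and $p_j\le k(\mu_j+\rho/\eps)$. So \eqref{gsmall} gives
\[
\Big|a\int_\Omega g\kappa\Big|^2\le Ce^{-\delta^2/(16\eps^2)}\eps^{-n}N_1^2\le C\eps^4N_1^2.
\]
Thus $|\ell(\alpha)|^2\le(1+C\eps^2)N_1^2$. Since $\eps\mu\le C\rho$, the factor $1+C\eps^2$ can be absorbed into the factor belonging to the smallest $\mu_j$.
\end{proof}

\begin{lem}\label{compare}
Let $\delta$ be small enough, and let $\alpha$ be a harmonic $(0,q)$-form satisfying the hypotheses of Lemma \ref{repro} for the pair \eqref{scale}. Then
\[
|\alpha(x)-\ell(\alpha)\,d\bar z^J|\le C_M(\eps m'+\eps^2m).
\]
\end{lem}

\begin{proof}
By definition, $\ell(\alpha)=\int\Gamma\,(\Xi u)_J\,dz$ with
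\[
\Xi=\chi_1(z')1_\Omega(z'')e^{k(\phi-\phi_0)/2}H^{-1/2}.
\]
Let $\Xi_1$ be the sum of $k\phi_3/2$ and the linear Taylor term of $H^{-1/2}$. It is odd, and $|\Xi_1|\le C\eps\jz^3$. On all of $\C^n$ we have
\[
|\Xi-1-\Xi_1|\le C\eps^2\jz^6e^{C_0\delta|z|^2/\rho^2}.
\]
For $|z|\le\delta\gamma/2$ this follows from Taylor's formula, because $k|z|^3\le C_0\delta|z|^2/\rho^2$ on $U$. For $|z|\ge\delta\gamma/2$ we have $\eps\jz\ge\delta/2$, and each of the three terms obeys the bound separately.

The function $\Gamma$ is even and at most $CG_{\rho^2}$. For small $\delta$, Lemma \ref{facts}(2) therefore gives $|\ell(\alpha)d\bar z^J-Tu(0)|\le C_M(\eps m'+\eps^2m)$. Now apply \eqref{reprob}.
\end{proof}

\subsection{Proof of the main theorem}

We first obtain the right order of magnitude.

\begin{prop}\label{apriori}
On a compact set $K$, every harmonic $(0,q)$-form of unit norm satisfies $|\alpha|\le CN$.
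\end{prop}

\begin{proof}
Choose $l>0$ so that $K'=\{d(\cdot,K)\le2l\}$ is compact, and take the charts to have diameter less than $l$. Put $w=(1+k^{1/3}d(\cdot,K))^{3n/2}$, and let $x$ be a maximum point of $|\alpha|/(Nw)$ on $K'$. It suffices to bound this maximum. If $d(x,K)\ge l$, then $N(x)w(x)\ge ck^{n/2}$, and \eqref{elliptic} gives the bound.

Otherwise the chart at $x$ lies in $K'$. By maximality and Lemma \ref{slow}, for every $\rho\le\min(k^{-1/3},\sqrt2\tau(x))$ we have
\[
|\alpha(z)|\le C|\alpha(x)|\,(1+|z|/\rho)^{2n}
\]
on the chart. Let $0<\theta\le\delta^2$. We show that for large $k$
\begin{equation}\label{absorb}
|\alpha(x)|\le C_\theta N(x)+C\theta|\alpha(x)|,
\end{equation}
with $C$ independent of $\theta$. Choosing $\theta$ small then finishes the proof.

If $k\gamma(x)^3\ge\theta^{-2}$, assume \eqref{orient} and use the pair \eqref{scale}. Then $\eps\le\theta$, and \eqref{absorb} follows from Lemmas \ref{jensen} and \ref{compare}.

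If $k\gamma(x)^3<\theta^{-2}$, then $0<q<n$ because $k$ is large. Take $\rho=(\theta/k)^{1/3}$ and $J=\emptyset$, so that $\eps=\theta$ and $\rho\le\sqrt2\tau(x)$. Since $|\lambda_j|\le\mu_j+\gamma$, we have $k|\lambda_j|+\rho^{-2}\le C_\theta k(\mu_j+\tau)$ at $x$. Now \eqref{absorb} follows from Lemma \ref{facts}(1) and \eqref{reproa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in K$; the functions $\mu,\gamma,\tau,N$ are evaluated at $x$. Apply Proposition \ref{apriori} to a compact neighborhood of $K$. By Lemma \ref{slow}, every harmonic $(0,q)$-form of unit norm satisfies
\begin{equation}\label{growth}
|\alpha(z)|\le CN\Big(1+\frac{|z|}{\mu+\tau}\Big)^{M},\qquad M=\frac n2,
\end{equation}
on the chart at $x$. In particular $B^{q,k}(x)\le CN^2$. This implies \eqref{mainineq} whenever $\mu/\tau$ is bounded, since the constant can then be absorbed into the smallest factor.

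Suppose that $k\gamma^3<\delta^{-4}$. Then $0<q<n$ and $\mu_q,\mu_{q+1}\le\gamma\le C\tau$. So \eqref{mainineq} holds and $B^{q,k}(x)\le Ck^n\tau^2$, which proves both assertions.

From now on let $k\gamma^3\ge\delta^{-4}$, assume \eqref{orient}, and let $\rho,J,\eps$ be given by \eqref{scale}. Lemma \ref{compare} and \eqref{growth} give $|\alpha_I(0)|\le C\eps N$ for $I\ne J$. By \eqref{BS},
\begin{equation}\label{BminusS}
B^{q,k}(x)\le rS^{q,k}(x)+C\eps^2N^2.
\end{equation}
Since $N^2\le Ck^n\gamma^2$ and $\eps\gamma=\rho\le\sqrt2\tau$, this proves the second assertion.

It remains to prove \eqref{mainineq} when $\mu>\tau$. Then $N$ is comparable to $N_0:=(k^nb_q(x))^{1/2}$. Put
\[
\rho_1=(k\mu)^{-1/2}\ge c\rho,\qquad \eta=k\rho_1^3=\rho_1/\mu.
\]
We claim that a harmonic form of unit norm with $|\alpha(x)|\ge N_0$ is nearly even, in the sense that
\begin{equation}\label{odd}
|u_\odd(z)|\le C\eta N_0(1+|z|/\rho)^{M+2}.
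\end{equation}
If $\eta\ge1$, this follows from \eqref{growth}. If $\eta<1$, the pair $(\rho_1,\{1,\dots,n\})$ is admissible and $\rho_1<\mu$. So Lemma \ref{repro} applies to this pair with $m=CN_0$. Put $s=\|u_\odd\|_{L^2}$. Lemma \ref{facts}(3) and \eqref{reproa} give
\[
|u_\odd(z)|\le C(s+\eta)N_0(1+|z|/\rho_1)^{M+2}.
\]
We insert this into \eqref{reprob} for the same pair. Since $Tu(0)=Tu_\ev(0)$ and $\|u_\ev\|^2\le1-s^2$, we get
\[
N_0\le|u(0)|\le N_0\sqrt{1-s^2}+C\eta(s+\eta)N_0.
\]
Hence $s^2\le C\eta(s+\eta)$, so $s\le C\eta$. This proves \eqref{odd}.

Now return to the pair \eqref{scale} and apply Lemma \ref{compare} with $m'=C\eta N_0$. Since $\mu\le C\gamma$,
\[
\eps\eta+\eps^2=\frac{\rho^2}{\gamma^{1/2}\mu^{3/2}}+\frac{\rho^2}{\gamma^2}\le C\frac{\tau^2}{\mu^2}.
\]
Together with Lemma \ref{jensen} this gives $|\alpha(x)|\le N_0(1+C\tau^2/\mu^2)$. The same bound is trivial if $|\alpha(x)|<N_0$. By \eqref{BminusS},
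\[
B^{q,k}(x)\le rk^nb_q(x)\big(1+C\tau^2/\mu^2\big).
\]
Finally $\mu(1+C\tau^2/\mu^2)\le(\mu^2+C'\tau^2)^{1/2}$ because $\tau<\mu$, and \eqref{mainineq} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The product in \eqref{mainineq} is at most $\prod(\mu_j+C\tau)$. If $q\in\{0,n\}$, then $\tau\le k^{-1/2}$, which gives the first inequality in (a). If $0<q<n$, then $\mu_q,\mu_{q+1}\le\gamma$, so
\[
\prod_j(\mu_j+C\tau)-\prod_j\mu_j\le C\tau(\gamma+\tau)\le C\big((\gamma/k)^{1/2}+k^{-2/3}\big)\le Ck^{-1/2}.
\]
The second inequality in (a) holds because $\tau^2\le k^{-2/3}$.

In (b), exactly $n_0$ of the numbers $\mu_j(x)$ vanish. If $n_-<q<n_-+n_0$, then $\gamma(x)=0$ and $\tau=k^{-1/3}$. In the other cases $\gamma(x)>0$ and $\tau=O(k^{-1/2})$. Inserting these values into \eqref{mainineq} gives the three exponents.
\end{proof}

\begin{prop}\label{larger}
The Bergman kernel function of the space of all $L^2$ solutions of $\Delta_{\db}\alpha=0$ in degree $q$ is at most $rk^nb_q+Ck^{n-1/3}$, uniformly on compact sets.
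\end{prop}

\begin{proof}
Let $\|\alpha\|=1$ and $\alpha'=(\db+\db^*)\alpha$, so that $(\db+\db^*)\alpha'=0$. Pairing this equation with $h^2\alpha$, for a cut-off function $h$, shows that the norm of $\alpha'$ on a compact set is bounded independently of $k$.

The proof of \eqref{reproa} uses the equation for $\alpha$ only through \eqref{elliptic} and the bound \eqref{Du} below. These remain true for both $\alpha$ and $\alpha'$ if $|\alpha|+|\alpha'|\le m\jz^M$. Repeat the proof of Proposition \ref{apriori} for $|\alpha|+|\alpha'|$, always with the pair $((\theta/k)^{1/3},\emptyset)$, and with $N^2$ replaced by $\widetilde N^2=k^n\prod(|\lambda_j|+k^{-1/3})$. This gives $|\alpha|+|\alpha'|\le C\widetilde N$.

Let $\lambda=\min_j|\lambda_j(x)|$. If $\lambda\le k^{-1/3}$, then $\widetilde N^2\le Ck^{n-1/3}$ and we are done. Otherwise use \eqref{reproa} and Lemma \ref{facts}(3) with $\rho=(k\lambda)^{-1/2}$ and $J=\{1,\dots,n\}$. Summing over components as in \eqref{BS} gives the bound $rk^nb_q+C\eps\widetilde N^2$. Here $\eps=\rho/\lambda$, so $\eps\widetilde N^2\le Ck^n\rho\le Ck^{n-1/3}$.
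\end{proof}

\section{The model case}\label{s:model}

The operators $Z_j$ and $Z_j^*$ commute with the magnetic translations
\[
f(z)\longmapsto\exp\Big(ik\operatorname{Im}\sum_j\lambda_jz_j\bar w_j\Big)f(z-w).
\]
So every kernel $A$ occurring below satisfies $|A(z,w)|=|A(z-w,0)|$, and it is enough to estimate $A(z,0)$.

Consider one variable, drop the index, and put $\nu=k\lambda$. Then $[Z,Z^*]=\nu$. The operator $\Box$ equals $Z^*Z$ on functions and $ZZ^*$ on $(0,1)$-forms; compare \cite[Lemma 4.1]{Be}. For $\nu\neq0$ its spectrum is $\{0,|\nu|,2|\nu|,\dots\}$. For $s>0$ set
\[
p(\nu)=\frac\nu{1-e^{-s\nu}},\qquad \beta=p(\nu)-\frac\nu2=\frac\nu2\coth\frac{s\nu}2,
\]
with $p(0)=1/s$. Mehler's formula, which can be checked by differentiation, reads
\begin{equation}\label{mehler}
e^{-sZ^*Z}(z,0)=\frac{p(\nu)}\pi e^{-\beta|z|^2},\qquad e^{-sZZ^*}(z,0)=\frac{p(-\nu)}\pi e^{-\beta|z|^2}.
\end{equation}
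The number $\beta$ is comparable to $|\nu|+1/s$, and
\begin{equation}\label{pbound}
0<p(-|\nu|)=p(|\nu|)-|\nu|=\beta-\tfrac12|\nu|\le s^{-1}e^{-s|\nu|/2}.
\end{equation}
Letting $s\to\infty$, we see that for $\nu\neq0$ the projection $\Pi$ has kernel $\Pi(z,0)=\frac{|\nu|}\pi e^{-|\nu||z|^2/2}$. It acts in degree $0$ if $\nu>0$, and in degree $1$ if $\nu<0$.

\begin{proof}[Proof of Lemma \ref{facts}]
The kernel of $T$ is the product of the kernels of $\Pi_j$ for $j\in J$ and of $e^{-\rho^2\Box_j}$ for $j\notin J$. Hence $|T(z,0)|\le CG_{\rho^2}(z)$, and (1) follows from the Cauchy--Schwarz inequality.

In (2), $\Pi_J$ annihilates every component of degree $q$ other than $u_J$. The formula for $\Gamma$ is then \eqref{mehler} with $s=\rho^2$ and $p_j=p(k\lambda_j)$, and the bounds for $p_j$ follow from \eqref{pbound}.

In (3), $T$ is the orthogonal projection onto $\ker\Box$, and $\Box$ commutes with the reflection. In degree $q$, $T(z,z)$ is $k^nb_q(x)$ times the projection onto the stated component.
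\end{proof}

Let $W_1,\dots,W_{2n}$ be the operators $Z_1,\dots,Z_n,Z_1^*,\dots,Z_n^*$. For an admissible pair define the self-adjoint operators
\[
Q_s=De^{-s\Box}\quad(0<s\le\rho^2),\qquad Q_s=De^{-s\Box}(1-\Pi_J)\quad(s>\rho^2).
\]
Since $\Box\ge\rho^{-2}$ on the range of $1-\Pi_J$, the spectral theorem gives
\begin{equation}\label{param}
u-Tu=\int_0^\infty Q_sDu\,ds,\qquad u\in C_c^\infty(\C^n).
\end{equation}

\begin{lem}\label{kernel}
The function $Q_s(z,0)$ is odd, and for every $M\geq0$
\begin{align*}
\int_0^\infty\!\!\int|Q_s(z,0)|\,\jz^M\,dz\,ds&\le C_M\rho,\\
\int_0^\infty\!\!\int|z|\,|W_iQ_s(z,0)|\,\jz^M\,dz\,ds&\le C_M\eps.
\end{align*}
\end{lem}

\begin{proof}
The first assertion holds because $D$ anticommutes with the reflection. In one variable, \eqref{mehler} shows that both non-zero entries of $De^{-s\Box}(z,0)$ have modulus $\pi^{-1}p(\nu)p(-\nu)|z|e^{-\beta|z|^2}$. So, by \eqref{pbound},
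\begin{align*}
|e^{-s\Box}(z,0)|&\le CG_s(z),\\
|De^{-s\Box}(z,0)|&\le Cs^{-1/2}e^{-s|\nu|/2}G_s(z),\\
|(e^{-s\Box}-\Pi)(z,0)|&\le Ce^{-s|\nu|/2}G_s(z)\qquad\text{if }s|\nu|\ge1.
\end{align*}
Applying $Z$ or $Z^*$ to these explicit kernels costs at most a factor $C(|\nu|+1/s)^{1/2}$.

In $n$ variables write $D=\sum D_j$, and let $s>\rho^2$. For $j\in J$ we have $D_j\Pi_J=0$, and the second estimate supplies a factor $e^{-s/(2\rho^2)}$. For $j\notin J$ the same factor comes from the third estimate, on writing $\prod_{i\in J}e^{-s\Box_i}-\Pi_J$ as a telescoping sum. For $s\le\rho^2$ this factor is bounded below. Thus, for all $s>0$,
\begin{align*}
|Q_s(z,0)|&\le Cs^{-1/2}e^{-s/(2\rho^2)}G_s(z),\\
|W_iQ_s(z,0)|&\le C(k+1/s)^{1/2}s^{-1/2}e^{-s/(2\rho^2)}G_s(z).
\end{align*}
Since $\int|z|^lG_s\,dz\le C_ls^{l/2}$ for $l\ge0$, the two integrals are bounded by $C_M\rho$ and by $C_M(\sqrt k\rho^2+\rho)$. The latter is at most $C_M\eps$, because $\sqrt k\rho\ge c_1$.
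\end{proof}

\begin{proof}[Proof of Lemma \ref{repro}]
Conjugation by $e^{-k\phi/2}H^{1/2}$ turns $\db+\db^*$ into
\[
\sum_jC_j\Big(Z_j+\frac k2\frac{\partial(\phi-\phi_0)}{\partial\bar z_j}\Big)+\sum_jC_j^*\Big(Z_j^*+\frac k2\frac{\partial(\phi-\phi_0)}{\partial z_j}\Big)+V.
\]
The matrices $C_j=H^{1/2}\mathsf e_jH^{-1/2}$ and $V$ are smooth and independent of $k$, and $C_j(0)=\mathsf e_j$. Taylor expansion of the coefficients gives
\begin{equation}\label{equ}
Du=\sum_{i=1}^{2n}W_i(A_iu)+A_0u+f.
\end{equation}
Here $A_1,\dots,A_{2n}$ are real-linear in $z$, and $A_0$ is a constant plus $k$ times a quadratic form; all of these have bounded coefficients. The term $f$ is supported in $|z|\le r_0/2$ and satisfies
\[
|f|\le C|z|^2\sum_i|W_iu|+C(|z|+k|z|^3)|\alpha|.
\]
It includes the commutator with $\chi$, which is supported in $|z|\ge r_0/4$.

Since $\rho\ge c_1k^{-1/2}$, estimate \eqref{elliptic} gives $|\nabla\alpha|\le C\sqrt k\,m\jz^M$ on the support of $\chi$. Therefore $|W_iu|\le C(\sqrt k+k|z|^2)m\jz^M$. It follows that
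\[
|f|\le C(|z|+k|z|^3)m\jz^M\le C\eps m\jz^{M+3}
\]
and
\begin{equation}\label{Du}
|Du|\le C(1+k|z|^2)m\jz^M\le Ck\rho^2m\jz^{M+2}.
\end{equation}
Now \eqref{reproa} follows from \eqref{param}, \eqref{Du}, Lemma \ref{kernel} and the inequality $\langle w\rangle\le\jz\langle z-w\rangle$.

To prove \eqref{reprob}, insert \eqref{equ} into \eqref{param} and evaluate at $0$. The contribution of $f$ is at most $C\rho\eps m\le C\eps^2m$. After an integration by parts, the other terms contribute
\[
\int_0^\infty\!\!\int\Big(\sum_i\big(W_iQ_s(z,0)\big)^*A_i(z)+Q_s(z,0)^*A_0(z)\Big)u(z)\,dz\,ds.
\]
The matrix in the large parentheses is odd in $z$, so $u$ may be replaced by $u_\odd$. Since $|A_i|\le C|z|$ and $|A_0|\le Ck\rho^2\jz^2$, Lemma \ref{kernel} bounds the integral by $C\eps m'$.
\end{proof}

\section{Optimality of the exponents}\label{s:sharp}

The examples are products, and only one of the factors is not elementary. Write $z=x+iy\in\C^m$ and $x=(x_1,x')\in\R\times\R^{m-1}$.

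\begin{lem}\label{cubic}
Let $m\ge2$ and $P=x_1^3-3x_1|x'|^2$. On Euclidean $\C^m$ with the weight $P$ there is a harmonic $(0,1)$-form whose vector of coefficients at $0$ is real and non-zero. Consequently $S^{1,k}(0)\ge ck^{2m/3}$ for $\phi=P$.
\end{lem}

\begin{proof}
\emph{Step 1: a family of forms on $\R^m$.} We have $|\nabla P|=3|x|^2$ and $P=|x|^3\cos3\vartheta$, where $\vartheta\in[0,\pi]$ is the angle with the positive $x_1$-axis. Choose a smooth real $O(m-1)$-invariant function $h$ which, for $|x|\ge1$, depends only on $\vartheta$, vanishes for $\vartheta\le7\pi/12$ and equals one for $\vartheta\ge3\pi/4$. Outside the unit ball, $P\ge|x|^3/\sqrt2$ on the support of $dh$.

For $\xi\in\R^m$ put $P_\xi=P-\xi\cdot x$ and $d_\xi=e^{-P_\xi/2}\,d\,e^{P_\xi/2}$. On functions,
\[
d_\xi^*d_\xi=-\Delta+V_\xi,\qquad V_\xi=\tfrac14|\nabla P_\xi|^2-\tfrac12\Delta P.
\]
This operator has compact resolvent, and its form domain $\mathcal Q=\{g\in H^1:|x|^2g\in L^2\}$ does not depend on $\xi$. Its kernel is trivial, because $e^{-P_\xi/2}\notin L^2$. So it is an isomorphism $\mathcal Q\to\mathcal Q^*$ depending continuously on $\xi$. The form $e^{-P_\xi/2}dh$ is rapidly decreasing, and we may define
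\[
g_\xi=(d_\xi^*d_\xi)^{-1}d_\xi^*(e^{-P_\xi/2}dh),\qquad f_\xi=h-e^{P_\xi/2}g_\xi,\qquad w_\xi=e^{-P_\xi/2}df_\xi.
\]
Then $d_\xi w_\xi=0$ and $d_\xi^*w_\xi=0$. The form $w_\xi$ depends continuously on $\xi$ in $L^2$ and, by elliptic regularity, in $C^\infty_{\rm loc}$.

The form $w:=w_0$ is not zero. Otherwise $f_0$ would be a constant with $(h-f_0)e^{-P/2}\in L^2$. But $P<0$ on the cones $\pi/6<\vartheta<\pi/2$ and $\vartheta>5\pi/6$, and outside the unit ball $h$ equals $0$ on the first and $1$ on the second.

\emph{Step 2: $w(0)\neq0$.} For real one-forms $v$ with coefficients in $\mathcal Q$,
\[
\mathcal E(v):=\|d_0v\|^2+\|d_0^*v\|^2=\int|\nabla v|^2+V_0|v|^2+\operatorname{Hess}P(v,v).
\]
Applying this identity to cut-offs of $w$ shows that the coefficients of $w$ lie in $\mathcal Q$, and then $\mathcal E(w)=0$. By $O(m-1)$-invariance, $w=w'\,dx_1+w''\,d|x'|$, where $w'$ and $w''$ are smooth functions of $(x_1,|x'|)$ and $w''$ vanishes for $x'=0$. Moreover
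\[
\operatorname{Hess}P(w,w)=6x_1\big((w')^2-(w'')^2\big)-12|x'|\,w'w''.
\]
The form $\widetilde w=|w'|\,dx_1+|w''|\,d|x'|$ is locally Lipschitz, and $|\nabla\widetilde w|=|\nabla w|$ almost everywhere. Hence $0\le\mathcal E(\widetilde w)\le\mathcal E(w)=0$. So $\widetilde w$ is a smooth solution of the Euler--Lagrange system of $\mathcal E$, whose first component is
\[
(-\Delta+V_0+6x_1)|w'|=6|x'|\,|w''|\ge0.
\]
If $w'(0)=0$, the strong maximum principle gives $w'\equiv0$, and the equation then gives $w''\equiv0$. This contradicts Step 1.

\emph{Step 3: passage to $\C^m$.} Let $\varrho\ge0$ be a non-zero test function supported near $\xi=0$, and put
\[
\alpha=\sum_j\Big(\int\varrho(\xi)\,e^{\xi\cdot z/2}\,\frac{\partial f_\xi}{\partial x_j}(x)\,d\xi\Big)d\bar z_j.
\]
This form is $\db$-closed. It satisfies $\db^*\alpha=0$ because
\[
\sum_j\frac\partial{\partial z_j}\Big(e^{-P}e^{\xi\cdot z/2}\frac{\partial f_\xi}{\partial x_j}\Big)=\tfrac12e^{-\xi\cdot\bar z/2}\operatorname{div}\big(e^{-P_\xi}\nabla f_\xi\big)=0.
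\]
By Plancherel's theorem in $y$, $\|\alpha\|^2=(4\pi)^m\int\varrho^2\|w_\xi\|^2d\xi<\infty$. The coefficient vector of $\alpha$ at $0$ is $\int\varrho\,w_\xi(0)\,d\xi$. It is real, and it is non-zero if the support of $\varrho$ is small. The last assertion follows by pulling $\alpha$ back under $z\mapsto k^{1/3}z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
On a product manifold, exterior products of harmonic forms on the factors are harmonic. So lower bounds for $S$ multiply, while degrees add.

Let $\phi$ be a radial weight on $\C$ with $\phi(0)=0$ and $e^{-\phi}$ integrable. The constant function gives $S^{0,k}(0)\ge1/\int e^{-k\phi}$. By duality the same bound holds in degree one for $-\phi$. For the weights $|z|^2$, $|z|^2+|z|^4$ and $|z|^4$ this lower bound is, respectively,
\[
\frac k\pi,\qquad \frac{k+2}\pi+O(k^{-1}),\qquad c\sqrt k.
\]

(1) If $n_0=0$, take $q$ factors $-|z|^2-|z|^4$ and $n-q$ factors $|z|^2+|z|^4$. If $n_0>0$, take $n_-$ factors $-|z|^2$ and $n-n_--n_0$ factors $|z|^2$, which together contribute $ck^{n-n_0}$. It remains to choose a weight on $\C^{n_0}$ with vanishing curvature at $0$, for forms of degree $p=q-n_-$.

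For $p=0$ take $\sum|z_j|^4$, and for $p=n_0$ take its negative. The contribution is $ck^{n_0/2}$. For $0<p<n_0$ we may assume by duality that $2p\le n_0$. Write $n_0=m_1+\dots+m_p$ with all $m_i\ge2$, and take the sum of the cubics of Lemma \ref{cubic} on the factors $\C^{m_i}$. The contribution is $ck^{2n_0/3}$.

(2) Replace $|z|^2$ and $|z|^4$ by $\log(1+|z|^2)$ and $\log(1+|z|^4)$. These define smooth metrics on $\mathcal O(1)$ and $\mathcal O(2)$ over $\mathbb P^1$. The section $1$ gives lower bounds of the same orders as before. For the dual bundles in degree one, use the Hodge dual of the holomorphic section $dz$ of $K_{\mathbb P^1}\otimes\mathcal O(k)$ or $K_{\mathbb P^1}\otimes\mathcal O(2k)$, where $k\ge2$. The choice $n_0=1$, $n_-=\min(q,n-1)$ gives the exponent $n-1/2$.

(3) For $m=2$ the cubic $P=\operatorname{Re}(x_1+ix_2)^3$ is invariant under the real rotation by $2\pi/3$, which acts unitarily on $\C^2$. The form of Lemma \ref{cubic} and its rotation have linearly independent values at $0$. Rescale them, and take the product with $q-1$ factors $-|z|^2$ and $n-q-1$ factors $|z|^2$. This gives a two-dimensional space of harmonic $(0,q)$-forms on which $|\alpha(0)|^2\ge ck^{n-2/3}\|\alpha\|^2$. On the space of all harmonic $(0,q)$-forms, the hermitian form $|\alpha(0)|^2$ has trace $B^{q,k}(0)$ and largest eigenvalue $S^{q,k}(0)$. By the min-max principle its second eigenvalue is at least $ck^{n-2/3}$, which completes the proof.
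\end{proof}

\end{document}
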